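\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\cay}{\operatorname{Cay}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathcal V}

\title{Hamilton cycles in graphs with a transitive nilpotent group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maghsoudi, Maru\v{s}i\v{c} and Miraftab showed that a connected graph on at least three vertices is hamiltonian if it has a vertex-transitive $p$-group of automorphisms. We extend this to nilpotent groups. Suppose that the order of the graph has $k$ prime divisors, each at least $k+7$. We prove that there is a hamiltonian cycle if the group has at most five non-abelian Sylow subgroups, or if the graph has valency at most ten. The class, rank and exponent of the group are unrestricted.
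\end{abstract}

\maketitle

\section*{AI disclosure}

This paper, including its proofs, was produced by an AI system. It has not been refereed.

\section{Introduction}

Does every finite connected vertex-transitive graph have a hamiltonian path? This question of Lov\'asz~\cite{Lovasz} remains unanswered. Ma and Zhao~\cite{MZ} proved that there is always a cycle through a constant proportion of the vertices. An earlier, nearly linear bound is due to Li and Methuku~\cite{LM}, who also found long cycles in Cayley graphs of nilpotent groups of bounded rank and class.

Exact results need some assumption, usually on the order of the graph or on a transitive group. Witte~\cite{Witte} proved that connected Cayley digraphs of $p$-groups are hamiltonian. Building on this, Maghsoudi, Maru\v{s}i\v{c} and Miraftab~\cite{MMM} obtained a hamiltonian cycle in every connected vertex-transitive graph of prime-power order other than $K_2$. These are exactly the graphs with a transitive $p$-group, so the next groups to consider are the nilpotent ones. Here much less is known, even for Cayley graphs. Hamiltonian cycles exist when the group is abelian~\cite{CQ} and, more generally, when it is nilpotent with cyclic commutator subgroup~\cite{GM}. Morris~\cite{Morris} found hamiltonian \emph{paths} when there are two generators or only one non-abelian Sylow subgroup. One difficulty is that the directed statement on which Witte's method rests fails as soon as two primes occur~\cite{TE}. We prove the following.

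\begin{thm}\label{thm:main}
Let $X$ be a connected graph of order $n\ge3$ with a vertex-transitive nilpotent group $G\le\Aut(X)$, and let $k$ be the number of distinct prime divisors of $n$. Assume that $k=1$, or that every prime divisor of $n$ is at least $k+7$. Then $X$ has a hamiltonian cycle in each of the following cases:
\begin{enumerate}
\item at most five Sylow subgroups of $G$ are non-abelian;
\item $X$ has valency at most ten.
\end{enumerate}
\end{thm}

The case $k=1$ is the main theorem of~\cite{MMM}. Every prime divisor of $|G|$ divides $n$, so (1) is automatic for $k\le5$.

\begin{cor}
Let $n>1$ have at most five prime divisors, each at least $13$. Every connected graph of order $n$ with a vertex-transitive nilpotent group of automorphisms is hamiltonian.
\end{cor}

One would like to drop both the bound on the primes and conditions (1) and (2). We have not been able to do either. Example~\ref{exa:seven} shows where the argument stops without (1) and (2).

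There are three steps. First, Lemma~\ref{lem:periodic} extends the cyclic-layer lemma of~\cite{MMM} from $p$-groups to nilpotent groups, for digraphs whose period exceeds the number of layers. Such a digraph has a symmetry that provides many copies of each layer, and the spare copies allow us to treat all primes at once. Secondly, we show that the undirected Cayley graph contains a digraph of this kind. For this we identify generators in groups until the quotient is abelian, without making any generator trivial (Lemma~\ref{lem:partition}). We then construct a hamiltonian cycle of the quotient on which each generator is well distributed (Lemma~\ref{lem:cycle}). Thirdly, we pass from Cayley graphs to vertex-transitive graphs by the lifting method of Zhang~\cite{Zhang} and of~\cite{MMM}.

The three steps occupy Sections~2, 3 and~4. Groups and graphs are finite, and groups act on the left. The graph $\cay(G;S)$ has the edges $\{g,gs\}$ for $g\in G$ and $s\in S$. We write $G_q$ for the Sylow $q$-subgroup of a nilpotent group $G$.

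\section{Results on cyclic layers}

For a nilpotent group $A$, put $\V(A)=A/\Phi(A)$, written additively. This is an abelian group of squarefree exponent, and a subset generates $A$ exactly when its image generates $\V(A)$. We often use that each subgroup of $\V(A)$ is the direct sum of its primary components.

\begin{defn}
Let a nilpotent group $A$ act semiregularly on a digraph $D$, with orbits $B_i$ for $i\in\Z_m$. We call $D$ \emph{layered over $A$} if every arc goes from some $B_i$ to $B_{i+1}$, and such arcs exist for every $i$. The arcs from $B_i$ to $B_{i+1}$ form the $i$th \emph{layer}. Fix $v_i\in B_i$. The \emph{labels} of the layer are the elements of
\[
S_i=\{s\in A: v_i\to sv_{i+1}\}.
\]
Each label corresponds to one $A$-orbit of arcs. Thus $D$ is the digraph $D(A;m;S_0,\dots,S_{m-1})$ of~\cite{MMM}.

The \emph{differences} of the layer are the images in $\V(A)$ of the elements $st^{-1}$ with $s,t\in S_i$. Let $\Delta(D)$ be the subgroup generated by the differences of all layers. A \emph{voltage} of $D$ is the image $b\in\V(A)$ of a product $a_0\cdots a_{m-1}$ with $a_i\in S_i$. It is well defined modulo $\Delta(D)$.
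\end{defn}

If $v\to y$ and $v\to y'$ are arcs, then the difference of their labels is the image of the element of $A$ that takes $y'$ to $y$. So the differences do not depend on the choice of the $v_i$.

\begin{lem}[cf.~{\cite[Section~2]{MMM}}]\label{lem:connected}
A layered digraph $D$ is connected if and only if it is strongly connected, and this holds if and only if $\Delta(D)+\langle b\rangle=\V(A)$.
\end{lem}

\begin{proof}
One label from each layer gives a spanning union of disjoint directed cycles. Hence every arc lies on a directed cycle, and every component is strongly connected and meets $B_0$. The vertices of $B_0$ that can be reached from $v_0$ are the $av_0$ with $a\in\langle S_0S_1\cdots S_{m-1}\rangle$. The image of this subgroup in $\V(A)$ is $\Delta(D)+\langle b\rangle$.
\end{proof}

\begin{lem}[{\cite[Section~2]{MMM}}]\label{lem:pgroup}
Every strongly connected digraph that is layered over a $p$-group has a directed hamiltonian cycle.
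\end{lem}

\begin{defn}
A layered digraph $D$ is \emph{periodic over $A$} if it is connected and $\Delta(D)\ne\V(A)$.
\end{defn}

\begin{exa}
A connected Cayley digraph of $A$ with connection set $S$ is layered over $A$, with one layer. It is periodic exactly when some homomorphism $A\to\F_p$ equals $1$ on all of $S$. The digraph of $\Z_3\times\Z_5$ with $S=\{(1,0),(0,1)\}$ is not periodic. It has no directed hamiltonian cycle~\cite{TE}.
\end{exa}

\begin{lem}\label{lem:sieve}
Let $C=\langle b,u\rangle$ be a cyclic group whose order has at most $h$ prime divisors, all greater than $h$. Then one of $b,b+u,\dots,b+hu$ generates $C$.
\end{lem}

\begin{proof}
For each prime $q$ dividing $|C|$, at most one of these $h+1$ elements lies in $qC$.
\end{proof}

Case~1 of the next proof is the step used in~\cite{Witte,MMM}. The idea of protecting some layers during this step comes from the reduction to the arc-forcing subgroup in~\cite{Witte,Morris}. Case~2 treats several primes simultaneously.

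\begin{lem}\label{lem:periodic}
Let $A$ be a nilpotent group whose order has at most $k$ prime divisors, all greater than $k$. Every digraph $D$ that is periodic over $A$ has a directed hamiltonian cycle.
\end{lem}

\begin{proof}
We use induction on $|A|$. Choose a prime $p$ and a nonzero homomorphism $\phi\colon A\to\F_p$ that vanishes on $\Delta(D)$, and let $B=\ker\phi$. Then $\phi$ is constant on each $S_i$, and it is nonzero on the voltage because $D$ is connected. So each $A$-orbit splits into $p$ orbits of $B$, and the arcs arrange these $pm$ orbits in a single cycle. In other words, $D$ is layered over $B$. If $B=1$, then $D$ is a directed cycle. Otherwise it suffices, by induction, to find a spanning subdigraph that is periodic over $B$.

Put $V=\V(B)$. From now on, differences and voltages are taken in $V$. If $\Delta(D)\ne V$, then $D$ itself will do. So assume that $\Delta(D)=V$. Delete $A$-orbits of arcs for as long as the digraph stays layered with $\Delta(D)=V$.

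Choose a $p$-element $g\in A\setminus B$. Conjugation by $g$ induces an automorphism $\gamma$ of $V$. We have $\gamma^p=1$, and $\gamma$ is trivial on $V_q$ for $q\ne p$. Each layer over $A$ splits into $p$ layers over $B$, which $g$ permutes cyclically. Select one of them from each layer over $A$, and call the resulting set of layers \emph{block $0$}. Its image under $g^t$ is \emph{block $t$}, for $0\le t<p$. The labels of block $t$ correspond to those of block $0$, and the differences correspond under $\gamma^t$.

Let $\Delta_0$ be generated by the differences of block $0$. Since $V=\sum_t\gamma^t\Delta_0$, we have $V_q\le\Delta_0$ for all $q\ne p$.

\smallskip
\emph{Case 1: $\Delta_0\ne V$.} Then $V/\Delta_0$ is a nonzero $\F_p$-space spanned by differences. So we can choose one label $a_i$ in each layer such that the resulting voltage $b$ is not in $\Delta_0$. Extend $b$ to a basis of $V/\Delta_0$, using differences between labels $s$ and the chosen label $a_i$ of the same layer. Keep block $0$, all the $a_i$, and the labels $s$ just used. The differences of this subdigraph generate a subgroup of index $p$ that does not contain $b$. Hence the subdigraph is periodic over $B$.

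\smallskip
\emph{Case 2: $\Delta_0=V$.} Some layer of block $0$ has two distinct labels $a$ and $s$; let $u$ be their difference. Let $W_0$ be generated by the differences of block $0$ after $s$ is deleted, and put $W=\sum_t\gamma^tW_0$. Then $V=W_0+\langle u\rangle$. Also $W\ne V$, since otherwise we could have deleted the $A$-orbit of arcs that contains $s$. Thus $V/W$ is a nontrivial cyclic group of squarefree order, generated by $u$, and $\gamma$ acts trivially on it. Let $h$ be the number of prime divisors of $|V/W|$.

If $W_0=W$, call block $0$ \emph{protected}, and note that $h\le k\le p-1$. If $W_0\ne W$, then the $p$-component of $W_0$ is a hyperplane of $V_p$ that is not $\gamma$-invariant. Hence $W=W_0+\gamma W_0\ge V_p$. We then call blocks $0$ and $1$ protected, and note that $h\le k-1\le p-2$. In either case at least $h$ blocks are unprotected.

In the protected blocks, delete the copies of $s$ and nothing else. In each of the other layers keep a single label. The differences now generate $W$. In $h$ of the unprotected blocks we choose freely between the copy of $a$ and the copy of $s$. Modulo $W$, the resulting voltages include $b,b+u,\dots,b+hu$ for some $b$. By Lemma~\ref{lem:sieve}, one of them generates $V/W$, and the corresponding subdigraph is periodic over $B$.
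\end{proof}

\section{Cayley graphs}

The first lemma will tell us which generators to identify.

\begin{lem}\label{lem:partition}
Let $S$ be a nonempty finite set. For each prime $q$ in some finite set, let $C_q$ be a subspace of $\F_q^S$. Call a subset of $S$ \emph{pure} if its indicator function lies in some $C_q$. Suppose that $S$ has a partition into at most five pure sets. Then there are a partition $\Sigma_1,\dots,\Sigma_c$ of $S$, primes $p_i$, and functions $\phi_i\in C_{p_i}$ such that
\begin{enumerate}
\item each $\phi_i$ is constant on every class, equals $1$ on $\Sigma_i$, and vanishes on $\Sigma_j$ for $j<i$;
\item for each $q$, the functions in $C_q$ that are constant on every class form a space of dimension at most $1$;
\item $|\Sigma_1|\ge2$, unless all classes are singletons.
\end{enumerate}
\end{lem}

\begin{proof}
Take a partition into pure sets with as few parts as possible. Contract each part to a point, and replace each $C_q$ by its subspace of functions constant on the parts. There are now at most five points, each point is pure, and no set of two or more points is pure.

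Call a set $T$ of points \emph{level} if some function in some $C_q$ equals $1$ on $T$. Let $C_q^T$ consist of the functions in $C_q$ that are constant on $T$. We claim that
\begin{equation}\label{eq:level}
\begin{gathered}
\text{if $T$ is a maximal level set and $\dim C_q^T\ge2$,}\\
\text{then every function in $C_q^T$ vanishes on $T$.}
\end{gathered}
\end{equation}
Otherwise $C_q^T$ contains a function $\phi$ equal to $1$ on $T$ and a nonzero function $\psi$ vanishing on $T$. If $\psi(x)\ne0$, then some $\phi+\lambda\psi$ equals $1$ on $T\cup\{x\}$, a contradiction.

Suppose first that some maximal level set $T$ has $\dim C_q^T\le1$ for all $q$. Take $\Sigma_1=T$, followed by the remaining points with their indicator functions. Then (1) and (2) hold. If $T$ has at least two points, so does (3). If $T$ is one point, then all classes are pure, and we may reorder them to obtain (3).

Otherwise, by~\eqref{eq:level}, for each maximal level set $T$ some $C_q$ has a $2$-dimensional subspace $D_T$ that vanishes on $T$. Its support has at least three points, because no pair is pure. In particular $|T|\le2$. Two points whose evaluation maps on $D_T$ are independent form a level pair. So level pairs exist, each is a maximal level set, and there are exactly five points.

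Let $e$ be a level pair. The evaluation maps at the other three points are nonzero on $D_e$ and span its dual. So there are at least two pairs $f$, disjoint from $e$, such that some function in $D_e$ equals $1$ on $f$. For these we write $e\to f$; note that $f$ is level. If there are $v$ level pairs, there are at least $2v$ arrows. Each pair is disjoint from only three pairs, so there are at most $3v/2$ unordered couples of disjoint level pairs. Hence $e\to f$ and $f\to e$ for some $e$ and $f$.

Take the classes $e,f,\{x\}$, where $x$ is the fifth point. Choose $\phi_1\in D_f$ equal to $1$ on $e$, choose $\phi_2\in D_e$ equal to $1$ on $f$, and let $\phi_3$ be the indicator of $x$. Then (1) and (3) hold. A space violating (2) would vanish on both $e$ and $f$, by~\eqref{eq:level}, and so would have dimension at most $1$. This proves (2).
\end{proof}

Next we construct the cycle in the abelian quotient. Let $H=\langle g_1,\dots,g_c\rangle$ be an abelian group of odd order, written additively, and let $Z\le H$ be cyclic. Let $\phi_i\colon H\to\F_{p_i}$ be homomorphisms that vanish on $Z$, with $\phi_i(g_i)=1$ and $\phi_i(g_j)=0$ for $j<i$. In the Cayley graph of $H/Z$ with generators $g_1,\dots,g_c$, the edge $\{x,x+g_i\}$ has \emph{type} $i$ and \emph{tail} $x$. The \emph{sum} of a closed walk is the sum in $H$ of its steps $\pm g_i$; it lies in $Z$. A subset of $H/Z$ is \emph{full} if every $\phi_l$ takes all of its values on it.

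\begin{lem}\label{lem:cycle}
Suppose that $c\ge2$ and that $|H|$ has at most $k$ prime divisors, each at least $k+7$. Then the Cayley graph of $H/Z$ has a hamiltonian cycle $T$ with the following properties, where $E_i$ is the set of tails of the edges of type $i$ in $T$.
\begin{enumerate}
\item[(a)] The sum of $T$ generates $Z$.
\item[(b)] Every $E_i$ is full.
\item[(c)] The set $E_1\setminus\{x\}$ is full for every $x$, and $E_1\setminus F$ is full for some $F\subseteq E_1$ with $|F|=k$.
\item[(d)] If $l\ne l'$ and $L\subseteq E_1$ is both a union of fibres of $\phi_l|_{E_1}$ and a union of fibres of $\phi_{l'}|_{E_1}$, then $L=\varnothing$ or $L=E_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H_j=\langle g_1,\dots,g_j\rangle$, and let $K_j$ be its image in $H/Z$. We construct a hamiltonian cycle $T_j$ on $K_j$ whose sum $z_j$ generates $Z\cap H_j$ and which satisfies
\begin{enumerate}
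\item[(e)] every maximum matching of $T_j$ contains an edge of each type $i\le j$, and at least two edges of type $1$.
\end{enumerate}
For $j\ge2$, it will also satisfy (b)--(d) for the types and homomorphisms with index at most $j$. Let $T_1$ be the cycle generated by $g_1$.

Let $j\ge2$, and write $T_{j-1}=x_0x_1\cdots x_{m-1}$, with indices modulo $m$. Put $r=|K_j:K_{j-1}|$. Since $\phi_j$ vanishes on $K_{j-1}$, we have $p_j\mid r$. Thus $m$ and $r$ are odd and at least $k+7$. Write $(a,i)$ for $x_a+ig_j$, where $0\le i<r$. The vertices with a given $i$ form \emph{sheet} $i$. It carries a copy of $T_{j-1}$, and $\phi_j$ has the constant value $i$ on it.

\smallskip
\emph{The construction.} We use two kinds of path. A \emph{row} covers one sheet by following the copy of $T_{j-1}$ for $m-1$ steps. Its \emph{advance} is $\pm(m-1)$, according to its direction. A \emph{slab} covers two consecutive sheets and depends on an even number $d$ with $0\le d\le m-1$. When it starts at $(0,i)$ in the positive direction, it zigzags along
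\[
(0,i),\ (0,i+1),\ (1,i+1),\ (1,i),\ (2,i),\ \dots,\ (d,i).
\]
It then runs along sheet $i$ to $(m-1,i)$, crosses to $(m-1,i+1)$, and runs back to $(d,i+1)$. Other starting points and the negative direction are analogous, and the advance is $\pm d$. If $d=m-1$, the slab uses all $m$ edges of type $j$ from sheet $i$ to sheet $i+1$. In each sheet that it covers, a row or slab contains a maximum matching of the copy of $T_{j-1}$.

We cover the sheets in order, joining consecutive paths by edges of type $j$. First come three \emph{initial rows} in a common direction, then $r-7$ \emph{free rows}, then a slab with $d=m-1$, and finally one more slab.

The initial rows omit copies of three consecutive edges of $T_{j-1}$. If $j\ge3$, we choose the starting point so that these edges are not all of the same type. Then, for each $i<j$, some initial row contains a translate of the set of all edges of type $i$ in $T_{j-1}$. If $j=2$, the tails of the three omitted edges form a progression with difference $g_2-g_1$ or $g_2+g_1$, according to the direction. We choose the direction so that $\phi_1$ has three distinct values on these tails.

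\smallskip
\emph{Closing the path.} The resulting hamiltonian path of $K_j$ is closed by a step $+g_j$ exactly when its total advance lies in a certain residue class modulo $m$. The free rows and the two slabs can contribute any even integer of absolute value at most $(r-5)(m-1)$. The number of such integers is
\[
(r-5)(m-1)+1\ge(k+2)(m-1)+1\ge(k+1)m.
\]
As $m$ is odd, we obtain $k+1$ hamiltonian cycles whose total advances form a progression with difference $2m$. Their sums are $z+2tz_{j-1}$ for $0\le t\le k$, where $z\in rg_j+H_{j-1}$.

Every $y\in Z\cap H_j$ lies in $arg_j+H_{j-1}$ for some integer $a$, and then $y-az\in Z\cap H_{j-1}=\langle z_{j-1}\rangle$. So $z$ and $2z_{j-1}$ generate $Z\cap H_j$. By Lemma~\ref{lem:sieve}, one of the sums generates this group. Let $T_j$ be the corresponding cycle.

\smallskip
\emph{Property \textup{(e)}.} A maximum matching of $T_j$ misses exactly one vertex. Take a row that does not contain this vertex. It has odd order, and exactly two edges of $T_j$ leave it. So exactly one of these two edges, which have type $j$, is in the matching. Inside the row the matching is a maximum matching of the copy of $T_{j-1}$, and (e) follows by induction.

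\smallskip
\emph{Properties \textup{(b)} and \textup{(c)}.} The set $E_j$ meets every sheet and contains a whole sheet, so it is full. By (e) for $T_{j-1}$, every sheet contains a tail of each type $i<j$, and at least two tails of type $1$. So $\phi_j$ takes every value on $E_i$, and takes every value at least twice on $E_1$. For $l<j$, the same statements about $\phi_l$ hold already within the initial rows. This follows by induction if $j\ge3$, and from our choice of direction if $j=2$. For $F$ we take one tail of type $1$ from each of $k$ free rows, which is possible since $r-7\ge k$.

\smallskip
\emph{Property \textup{(d)}.} Let $l<l'$. We find a set $E'\subseteq E_1$ on which $\phi_l$ takes every value, and which is contained in $L$ or disjoint from $L$. Since $L$ is a union of fibres of $\phi_l$, this proves (d).

If $j=2$, let $E'$ consist of the tails in the first two rows. Each row lies in one fibre of $\phi_2$, the two rows share a value of $\phi_1$, and together they have all its values. If $j\ge3$, let $E'$ consist of the tails of type $1$ in an initial row that omits no edge of type $1$. Then $L\cap E'$ is $\varnothing$ or $E'$. This holds by induction if $l'<j$, and because $\phi_j$ is constant on $E'$ if $l'=j$.
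\end{proof}

\begin{prop}\label{prop:cayley}
Let $G=\langle S\rangle$ be a nontrivial nilpotent group whose order has at most $k$ prime divisors, each at least $k+7$. If $G$ has at most five non-abelian Sylow subgroups, or if $|S|\le5$, then $\cay(G;S)$ has a hamiltonian cycle.
\end{prop}

\begin{proof}
By~\cite{CQ} we may assume that $G$ is non-abelian. We may also assume that no proper subset of $S$ generates $G$. Then for each $s\in S$ there is a homomorphism $\psi_s$ from $G$ to some $\F_q$ that equals $1$ at $s$ and vanishes on $S\setminus\{s\}$. By Lemma~\ref{lem:periodic}, it suffices to orient a spanning subgraph so that it is periodic over a subgroup of $G$.

\smallskip
\emph{The quotient.} Let $\Pi$ be the set of primes $q$ for which $G_q$ is non-abelian. Let $S_0\subseteq S$ be minimal subject to its projection generating $\prod_{q\in\Pi}G_q$. For $q\in\Pi$, let $C_q$ be the space of homomorphisms $G\to\F_q$. Restriction embeds it in $\F_q^{S_0}$. By minimality, each element of $S_0$ is pure. Grouping the elements by a prime that witnesses this gives a partition of $S_0$ into at most $\min(|\Pi|,|S|)\le5$ pure sets.

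Apply Lemma~\ref{lem:partition} to $S_0$. Then append each $s\in S\setminus S_0$ as a singleton class, with the homomorphism $\psi_s$. The prime of $\psi_s$ is not in $\Pi$, because $\psi_s$ vanishes on $S_0$. We obtain a partition $\Sigma_1,\dots,\Sigma_c$ of $S$ and homomorphisms $\phi_i\colon G\to\F_{p_i}$ that satisfy part~(1) of that lemma. Since $\dim C_q\ge2$ for $q\in\Pi$, parts (2) and (3) give $|\Sigma_1|\ge2$. If $c=1$, the Cayley digraph of $S$ is periodic over $G$. So assume that $c\ge2$.

Let $N_0$ be the normal closure of the elements $st^{-1}$ with $s,t$ in the same class, and put $H=G/N_0$. By part~(2), $H_q$ is cyclic for each $q\in\Pi$, so $H$ is abelian. Let $g_i\in H$ be the common image of the elements of $\Sigma_i$. Let $Z$ be the cyclic group of those elements of $\prod_{q\in\Pi}H_q$ on which all the $\phi_i$ vanish, and let $N$ be its preimage in $G$. For $q\in\Pi$, the Sylow $q$-subgroup of $G/N=H/Z$ is trivial unless $q=p_l$ for some $l$. In that case $l$ is unique, and $\phi_l$ maps this Sylow subgroup isomorphically onto $\F_q$.

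\smallskip
\emph{The layered digraph.} Take the cycle $T$ of Lemma~\ref{lem:cycle}. Over each edge of $T$, of type $i$ and with tail $x$, keep the edges $\{g,gs\}$ with $g\in x$ and $s\in\Sigma_i$. Orient them in the direction of $T$. This gives a spanning digraph $D$ that is layered over $N$. The labels of a layer of type $i$ correspond to the elements of $\Sigma_i$.

Put $V=\V(N)$. For $x\in G/N$ and for $s,t$ in the same class, let $u_x(s,t)\in V$ be the image of $gst^{-1}g^{-1}$, where $g\in x$. In the layer with tail $x$, the difference of the labels $s$ and $t$ is $\pm u_x(s,t)$. The sign depends on the direction in which $T$ traverses the edge. Conjugation on $V_q$ factors through $G_q/N_q$, and it is trivial if $q\notin\Pi$. Therefore
\begin{equation}\label{eq:residue}
\begin{gathered}
\text{the $q$-component of $u_x(s,t)$ depends only on $\phi_l(x)$ if $q=p_l\in\Pi$,}\\
\text{and is independent of $x$ for every other prime $q$.}
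\end{gathered}
\end{equation}
Consequently the elements $u_x(s,t)$, with $x$ ranging over any full set, generate the same subgroup as with $x$ ranging over $G/N$. By (b), $\Delta(D)$ is the image of $N_0$ in $V$. By (a), the voltage of $D$ generates $V/\Delta(D)$. If $Z\ne0$, then $N_0\ne N$, so $\Delta(D)\ne V$ and $D$ is periodic over $N$.

\smallskip
\emph{The case $Z=0$.} Now $\Delta(D)=V$, and we shall delete some labels from layers of type $1$. Fix distinct $a,s\in\Sigma_1$, and put $u_x=u_x(s,a)$. Let $U$ be generated by all $u_x(t,t')$ with $t,t'\ne s$. This subgroup is invariant under conjugation by $G$. It is proper, since $\psi_s$ vanishes on $U$ but not on $u_x$. Choose $L\subseteq E_1$ maximal subject to
\[
W:=U+\langle u_x:x\in L\rangle\ne V.
\]
Then $L\ne E_1$, and $u_x$ generates $V/W$ for every $x\in E_1\setminus L$.

Suppose that $|V/W|$ is prime, and pick $x\in E_1\setminus L$. Delete $s$ from the layers with tail in $E_1\setminus(L\cup\{x\})$. In the layer with tail $x$, keep only $a$ or only $s$. Since $E_1\setminus\{x\}$ is full, the remaining differences generate $W$. The two possible voltages differ by $\pm u_x\notin W$. So one of the two subdigraphs is periodic over $N$.

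Suppose instead that two primes $q\ne q'$ divide $|V/W|$. An element $x\in E_1$ lies in $L$ if and only if the $q$-component of $u_x$ lies in $W$, and the same is true for $q'$. By~\eqref{eq:residue} and (d), this forces $L=\varnothing$. So $W=U$, and $V/U$ is cyclic of squarefree order. The nilpotent group $G$ acts trivially on $V/U$, so all the $u_x$ are congruent modulo $U$ to a single generator $u$ of $V/U$.

Take $F$ as in (c). Delete $s$ from the layers with tail in $E_1\setminus F$. In each of the $k$ layers with tail in $F$, keep only $a$ or only $s$. Since $E_1\setminus F$ is full, the remaining differences generate $U$. Each of the $k$ choices changes the voltage by $\pm u$. So the possible voltages modulo $U$ are $b,b+u,\dots,b+ku$ for some $b$. By Lemma~\ref{lem:sieve}, one of these subdigraphs is periodic over $N$.
\end{proof}

\section{Vertex-transitive graphs}

The following lemma adapts the lifting argument of~\cite{MMM}, which builds on~\cite{Zhang}, to nilpotent groups. We write $X/J$ for the simple graph on the orbits of $J$ in which two orbits are adjacent when an edge of $X$ joins them.

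\begin{lem}\label{lem:lift}
Let $G\le\Aut(X)$ be nilpotent and vertex-transitive, but not regular. Then $G$ has a nontrivial normal $p$-subgroup $J$, for some prime $p$, such that $X$ is hamiltonian whenever $X/J$ is.
\end{lem}

\begin{proof}
Let $J$ be minimal among the normal subgroups of $G$ that are not semiregular. Its Sylow subgroups are normal in $G$, and so is the subgroup generated by its vertex stabilizers. By minimality, $J$ is a $p$-group and is generated by its vertex stabilizers. As $G$ is nilpotent, $J$ has a subgroup $N$ of index $p$ that is normal in $G$. Then $N$ is semiregular, and $J=NJ_v$ for every vertex $v$. In particular $N$ and $J$ have the same orbits.

Let $B_0\cdots B_{m-1}$ be a hamiltonian cycle of $X/J$. Orient the edges of $X$ between $B_i$ and $B_{i+1}$ towards $B_{i+1}$, and discard all other edges. The resulting digraph $D$ is $J$-invariant and layered over $N$.

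Let $K$ be the stabilizer in $J$ of a component of $D$. It contains $J_v$ for every vertex $v$ of the component. The component meets every $B_i$, so every vertex stabilizer of $J$ is conjugate in $J$ to a subgroup of $K$. Hence the normal closure of $K$ in $J$ is $J$. Since $J$ is a $p$-group, this gives $K=J$, and so $D$ is connected. Lemmas~\ref{lem:connected} and~\ref{lem:pgroup} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $n$. The case $k=1$ is the main theorem of~\cite{MMM}, so let $k\ge2$. In particular $n$ is odd.

If $G$ is regular, then $X\cong\cay(G;S)$. Since $G$ has no involutions, we may choose $S$ to have size half the valency. Proposition~\ref{prop:cayley} then applies in both cases.

Otherwise, take $J$ as in Lemma~\ref{lem:lift}. The graph $X/J$ is connected, and its order is a proper divisor of $n$. This order is at least $3$, since $n$ is odd and is not a power of $p$. The valency of $X/J$ is at most that of $X$. The group induced by $G$ on $X/J$ is transitive and nilpotent, and it has no more non-abelian Sylow subgroups than $G$. So $X/J$ is hamiltonian by induction, and hence so is $X$.
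\end{proof}

Conditions (1) and (2) of Theorem~\ref{thm:main} were needed only in order to apply Lemma~\ref{lem:partition}. Our last example shows that this lemma fails when five is replaced by seven. It limits the method and is not evidence against hamiltonicity.

\begin{exa}\label{exa:seven}
Index seven generators by the vertices of the Paley tournament on $\Z_7$. Each pair $e$ has a unique common out-neighbour $c(e)$, and every vertex has the form $c(e)$. For each pair $e$ choose a different prime $q_e\ge5$ and a non-abelian $q_e$-group $P_e=\langle x,y\rangle$. Let $G=\prod_eP_e$. The $P_e$-coordinate of a generator is $y$ for $c(e)$, is $1$ for the two members of $e$, and is $x,x^2,x^3,x^4$ for the other four. Each generator is pure.

Suppose that a partition satisfies parts (1) and (2) of Lemma~\ref{lem:partition}. No homomorphism to a field $\F_q$ takes the same nonzero value on three generators, so each class has size at most two. If every class other than $e$ is a singleton, then part~(2) fails for $q_e$. So there are two classes $e$ and $f$ of size two. Some homomorphism is constant on $e$ and equals $1$ on $f$. This is possible only for the prime $q_e$, and only if $c(e)\in f$. By symmetry $c(f)\in e$. Then the tournament has arcs in both directions between $c(e)$ and $c(f)$, which is absurd.
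\end{exa}

\section*{Data Availability}

The results rely on no data or computer calculations.

\end{document}
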